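\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\wt}{\widetilde}

\title[Weak and strong a. c. subspaces via orbits]{Weak and strong absolutely continuous subspaces via orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Romanov's theorems that, arbitrarily close to the trace class, the weak and strong absolutely continuous subspaces may differ and the duality of spectral components may fail. The first example is the ordinary bilateral shift in an equivalent norm.
\end{abstract}

\maketitle

{\bf Introduction}. The absolutely continuous (a.~c.) subspace of a nonselfadjoint operator can be defined by two kinds of Hardy class conditions on the resolvent. The strong definition originates in the work of L.~Sakhnovich \cite{Sachn} and was developed in \cite{N,MV}. It puts the condition on the resolvent multiplied by the defect operator. The weak one, due to A.~Tikhonov (see \cite{T1,T2}), puts it on the matrix elements of the resolvent. The two agree for dissipative operators \cite{equival}, and for operators whose characteristic function has weak boundary values a.~e. \cite{Ryzov}. For trace class perturbations it is also known that the orthogonal complement of the a.~c. subspace is the singular subspace of the adjoint \cite{MV,T2}.

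R.~Romanov \cite{R} showed that both facts break down immediately beyond the trace class. His main theorem provides
\begin{itemize}
\item An operator $T$, similar to a unitary one, whose weak a.~c. subspace is the whole space and whose strong a.~c. subspace is zero, with the singular numbers of $I-T^*T$ below any prescribed monotone non-summable sequence.
\end{itemize}

The proof in \cite{R} writes out the resolvent of a weighted shift and integrates it over circles. This leads to a series involving products of the weights. The weights are then arranged in reciprocal pairs, so that the series diverges and a similarity can be constructed.

We keep the idea of using a shift, but leave the operator alone and change the norm by a bounded weight of infinite variation. The partial sums of the prescribed sequence, taken with alternating signs, are such a weight. Similarity then holds by definition, and the rest is read off from one formula for $\|u\|^2-\|Tu\|^2$. No resolvent has to be computed. The two devices involved are classical: the realization of a weighted shift as the shift in a weighted space \cite{Sh}, and the description of smoothness in terms of orbits \cite{K}. The latter is used in \cite{R} for the example on the real line.

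We also reprove the other two counterexample theorems of \cite{R}, keeping the operators used there.
\begin{itemize}
\item In the example on the real line, the Birman--Solomyak theorem \cite{BS} is replaced by the inequalities of Bessel and H\"older.
\item In the counterexample to duality, the computation of Hardy norms of a product of resolvents is replaced by the observation that weak smooth vectors have bounded orbits.
\end{itemize}
In these two theorems the argument for assertion \textit{ii}) follows \cite{R}.

Our theorems \ref{example}, \ref{line} (\S 1) and \ref{dual} (\S 2) contain, respectively, theorems 3, 4 and 5 of \cite{R}. All references to that paper are to its arXiv version. In \S 3, which is not needed for these proofs, we obtain two refinements. One of them answers a question asked in \cite{R}.

\medskip

NOTATION:

$\D$, $\T$, $\C_\pm$ - the unit disk, the unit circle, the upper and lower half-planes.

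$H^2$, $H^2_\pm$ - the Hardy spaces in $\D$ and $\C_\pm$; $\bH^2$, $\bH^2_\pm$ - their vector-valued versions.

$U$ - the shift in $l^2(\Z)$, acting on the standard basis by $Ue_k=e_{k+1}$.

$\mu_n(K)$, $n\ge1$, - the singular numbers of a compact operator $K$. If $K=K^*$, then $\lambda_n(K)$ are its eigenvalues, ordered so that $|\lambda_n|=\mu_n$.

$\bS^p$ - the class of compact operators with $\{\mu_n\}\in l^p$.

$D_T=|I-T^*T|^{1/2}$.

\bigskip

\S 1. Throughout, $T$ is a bounded operator in a Hilbert space $H$ with $\sigma(T)\subset\T$. For such operators the analyticity requirements in the general definitions hold automatically, and we omit them.

\begin{definition}
Let $\wt{H^w_+}$ and $\wt{H^w_-}$ be the sets of $u\in H$ such that the function $\langle (T-z)^{-1}u,v\rangle$, respectively $\langle (I-zT)^{-1}u,v\rangle$, is in $H^2$ for every $v\in H$. Vectors lying in both sets are called weak smooth. A vector $u$ is called strong smooth if $D_T(T-z)^{-1}u$ and $D_T(I-zT)^{-1}u$ are in $\bH^2$. The closures of the sets of weak and strong smooth vectors are the weak and strong a.~c. subspaces, $H^w_{ac}(T)$ and $H_{ac}(T)$.
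\end{definition}

The Taylor coefficients of $(I-zT)^{-1}$ are $I,T,T^2,\dots$, and those of $(T-z)^{-1}$ are $T^{-1},T^{-2},\dots$. Hence
\begin{align}
u \text{ is weak smooth}&\iff \sum_{n\in\Z}|\langle T^nu,v\rangle|^2<\infty\ \text{ for all } v\in H, \label{weak}\\
u \text{ is strong smooth}&\iff \sum_{n\in\Z}\|D_TT^nu\|^2<\infty. \label{strong}
\end{align}
The sets $\wt{H^w_+}$ and $\wt{H^w_-}$ correspond to the halves $n<0$ and $n\ge0$ of the sum in (\ref{weak}).

\begin{theorem}\label{example}
Let $\pi_1\ge\pi_2\ge\dots>0$ and $\sum\pi_n=\infty$. Then there is a bounded operator $T$ such that
\begin{itemize}
\item[\textit{i})] $H^w_{ac}(T)=H$,
\item[\textit{ii})] $H_{ac}(T)=\{0\}$,
\item[\textit{iii})] $I-T^*T$ is compact and $|\lambda_n(I-T^*T)|\le\pi_n$ for all $n$,
\item[\textit{iv})] $T$ is similar to the unitary operator $U$.
\end{itemize}
In particular, the choice $\pi_n=1/n$ gives $I-T^*T\in\bS^p$ for all $p>1$.
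\end{theorem}

\begin{proof}
We may assume that $\pi_n\to0$, passing to $\pi_n/n$ otherwise. Put $\pi_j=0$ for $j\le0$, and
\[ w_k=1+\sum_{j<k}(-1)^{j-1}\pi_j,\qquad k\in\Z. \]
The series is alternating with decreasing terms, so $1\le w_k\le1+\pi_1$. Let $H$ be $l^2(\Z)$ with the equivalent norm
\[ \|u\|^2=\sum_k w_k|u_k|^2, \]
and let $T$ be the shift $U$ considered in $H$. Then \textit{iv}) holds. The sequence $\langle T^ne_k,v\rangle=w_{k+n}\overline{v_{k+n}}$ is square summable in $n$, so every $e_k$ is weak smooth. This gives \textit{i}). Next,
\begin{equation}\label{form}
\|u\|^2-\|Tu\|^2=\sum_k(w_k-w_{k+1})|u_k|^2,
\end{equation}
that is, $I-T^*T$ is the multiplication by $(w_k-w_{k+1})/w_k=\pm\pi_k/w_k$. Since $w_k\ge1$, this gives \textit{iii}). It also gives $\|D_Tu\|^2=\sum_k\pi_k|u_k|^2$. Therefore, if $u_k\ne0$ for some $k$, then
\[ \sum_{n\in\Z}\|D_TT^nu\|^2\ge|u_k|^2\sum_{n\in\Z}\pi_{k+n}=\infty, \]
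and \textit{ii}) follows from (\ref{strong}).
\end{proof}

We pass to the real line. Let $L=A+iV$, where $A$ and $V$ are selfadjoint, $V$ is bounded, and $\sigma(L)\subset\R$.

\begin{definition}
A vector $u$ is weak smooth for $L$ if the restrictions of $\langle(L-z)^{-1}u,v\rangle$ to $\C_\pm$ are in $H^2_\pm$ for every $v$. It is strong smooth if the restrictions of $|V|^{1/2}(L-z)^{-1}u$ are in $\bH^2_\pm$. The closures of these two sets of vectors are $H^w_{ac}(L)$ and $H_{ac}(L)$.
\end{definition}

If the group $e^{itL}$ is bounded, then $(L-z)^{-1}=-i\int_0^{\mp\infty}e^{-itz}e^{itL}\,dt$ for $z\in\C_\pm$. By the Plancherel theorem, the two conditions then mean that $\langle e^{itL}u,v\rangle$, respectively $\||V|^{1/2}e^{itL}u\|$, is square integrable in $t$ over $\R$.

Let $q$ be a bounded real function on $\R$ such that
\[ q\notin L^1,\qquad q\in L^p\ \text{ for all } p>1,\qquad Q(x)=\int_0^xq\ \text{ is bounded}. \]
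An example is $\sin x/x$. The hypotheses of \cite{R} imply ours. There, in place of the last two conditions, $q$ is conditionally integrable and $\sum_n(\int_n^{n+1}q^2)^{p/2}<\infty$ for all $p>1$, and this sum majorizes $\int|q|^p$ when $p\le2$. In $H=L^2(\R)$ consider the operators
\[ A=i\frac d{dx},\qquad L=A+iq, \]
both defined on the Sobolev space $W^{1,2}(\R)$.

\begin{theorem}\label{line}
Under these assumptions,
\begin{itemize}
\item[\textit{i})] $H^w_{ac}(L)=H$,
\item[\textit{ii})] $H_{ac}(L)=\{0\}$,
\item[\textit{iii})] $(L-z)^{-1}-(A-z)^{-1}\in\bS^p$ whenever $p>1$ and $z\notin\R$,
\item[\textit{iv})] $L$ is similar to the selfadjoint operator $A$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $L=e^{-Q}Ae^{Q}$. This proves \textit{iv}) and shows that
\[ (e^{itL}u)(x)=e^{Q(x-t)-Q(x)}u(x-t), \]
where the exponential factor lies between two positive constants. For $u\in L^1\cap L^2$ the function $|\langle e^{itL}u,v\rangle|$ is thus majorized by the convolution of an $L^1$ function with an $L^2$ function, whence \textit{i}). For $u\ne0$,
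\[ \int\big\||q|^{1/2}e^{itL}u\big\|^2dt\ge c\iint|q(x)|\,|u(x-t)|^2\,dt\,dx=c\|u\|^2\int|q|=\infty, \]
whence \textit{ii}).

For \textit{iii}) we use the standard description of $\bS^p$ \cite[Chapter 2]{Si}: {\it a bounded operator $K$ is in $\bS^p$, $1\le p<\infty$, if $\sum|\langle K\varphi_n,\psi_n\rangle|^p<\infty$ for all orthonormal sequences $\{\varphi_n\}$, $\{\psi_n\}$.} The difference of the resolvents is $K=-i(L-z)^{-1}q(A-z)^{-1}$, so
\[ |\langle K\varphi_n,\psi_n\rangle|\le\int|q|h_n,\qquad h_n=\big|(A-z)^{-1}\varphi_n\big|\cdot\big|(L^*-\bar z)^{-1}\psi_n\big|. \]
Clearly, $\int h_n\le C$. The two resolvents in $h_n$ map $L^2$ boundedly into $W^{1,2}$, and hence into the space of bounded continuous functions. Their values at a point $x$ are therefore functionals on $L^2$ with norms bounded uniformly in $x$, and the Cauchy and Bessel inequalities give $\sum_nh_n(x)\le C$. By H\"older's inequality,
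\[ \sum_n\Big(\int|q|h_n\Big)^p\le C^{p-1}\sum_n\int|q|^ph_n\le C^p\int|q|^p<\infty. \qedhere \]
\end{proof}

\begin{remark}
The operator $L$ is completely nonselfadjoint, as the setting of \cite{R} requires. Indeed, $V$ vanishes on any reducing subspace in which $L$ is selfadjoint. Such a subspace consists of strong smooth vectors, so it is zero.
\end{remark}

\bigskip

\S 2. We return to operators with spectrum on the circle.

\begin{definition}
The singular subspace $H_s(T)$ is the closure of the set of $u\in H$ with the following property: for every $v\in H$ the function $\langle(T-z)^{-1}u,v\rangle$ has equal nontangential limits from inside and from outside at almost every point of $\T$. The subspace $CN(T)$ is the closed linear span of $\wt{H^w_+}$ and $\wt{H^w_-}$.
\end{definition}

Duality of the spectral components is the equality $H^w_{ac}(T)^\perp=H_s(T^*)$. Since $H^w_{ac}(T)\subset CN(T)$, it would imply
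\begin{equation}\label{incl}
CN(T)^\perp\subset H_s(T^*).
\end{equation}

Let $\rho_0\ge\rho_1\ge\dots>0$, $\rho_n\to0$ and $\sum\rho_n=\infty$. Take any real sequence $\{s_k\}_{k\in\Z}$ such that
\begin{equation}\label{s}
|s_{k+1}-s_k|\le\rho_{|k|},\qquad |s_k|\to\infty\ \text{ as } k\to\pm\infty,
\end{equation}
and in $H=l^2(\Z)\oplus l^2(\Z)$ put
\[ T=\begin{pmatrix}U&R\\0&U\end{pmatrix},\qquad Re_k=(s_{k+1}-s_k)e_k. \]
The triangular form shows that $\sigma(T)\subset\T$. The operator of \cite{R} is the case $s_{k+1}-s_k=\rho_{|k|}$.

\begin{theorem}\label{dual}
For every sequence satisfying (\ref{s}),
\begin{itemize}
\item[\textit{i})] $CN(T)\subset l^2(\Z)\oplus\{0\}$, so that $CN(T)\ne H$,
\item[\textit{ii})] $H_s(T^*)=\{0\}$,
\item[\textit{iii})] $\mu_n(T-U\oplus U)\le\rho_{[n/2]}$ for all $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Assertion \textit{iii}) follows from the inequality in (\ref{s}). The upper right blocks $R_n$ of the powers $T^n$, $n\in\Z$, are determined by $R_0=0$ and $R_{n+1}=UR_n+RU^n$. Hence
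\begin{equation}\label{Rn}
R_ne_k=(s_{k+n}-s_k)e_{k+n-1}.
\end{equation}
For $u=(a,b)$, one of the coordinates of $T^nu$ is thus $a_{k-1}+(s_{k+n}-s_k)b_k$. If some $b_k\ne0$, then $\|T^nu\|\to\infty$ in both directions $n\to\pm\infty$. But for $u$ in $\wt{H^w_+}$ or $\wt{H^w_-}$ one half of the orbit tends weakly to zero, and so is bounded. This proves \textit{i}).

Now let $u=(a,b)$ have the property defining $H_s(T^*)$. The first component of $(T^*-z)^{-1}u$ is $(U^*-z)^{-1}a$, and
\[ \langle(U^*-z)^{-1}a,e_0\rangle=
\begin{cases}\phantom{-}\sum_{n\ge0}a_{-n-1}z^n,&|z|<1,\\[2pt] -\sum_{n<0}a_{-n-1}z^n,&|z|>1.\end{cases} \]
The jump across $\T$ is the $L^2$ function with Fourier coefficients $a_{-n-1}$, so $a=0$. The second component is then $(U^*-z)^{-1}b$, and $b=0$ in the same way. This proves \textit{ii}).
\end{proof}

\bigskip

\S 3. Other choices of the sequences $w_k$ and $s_k$ give two refinements. The first shows that the shift plays no special role in theorem \ref{example}.

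\begin{theorem}\label{any}
Theorem \ref{example} remains true if $U$ in iv) is replaced by any a.~c. unitary operator in a nonzero separable Hilbert space.
\end{theorem}

\begin{proof}
For any $T$ we have $\big|\|x\|^2-\|Tx\|^2\big|\le\|D_Tx\|^2$. By (\ref{strong}), the norm $\|T^nu\|$ therefore has a limit as $n\to+\infty$ whenever $u$ is strong smooth.

Repeat the construction of theorem \ref{example} with $w_k=2+\sin\big(\sum_{j<k}\pi_j\big)$. Then $1\le w_k\le3$ and $|w_{k+1}-w_k|\le\pi_k$, so (\ref{form}) again gives \textit{iii}). Since $\pi_j\to0$ and $\sum\pi_j=\infty$, the sequence $w_n$ has no limit as $n\to+\infty$, while $w_{k+n}-w_n\to0$ for each $k$. By dominated convergence,
\[ \|T^nu\|^2=\sum_kw_{k+n}|u_k|^2=w_n\sum_k|u_k|^2+o(1), \]
which has no limit unless $u=0$. Thus \textit{ii}) holds for the restriction of $T$ to any subspace $X$ reducing $U$. So does \textit{iii}), because $I-(T|_X)^*T|_X$ is a compression of $I-T^*T$.

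By the spectral theorem, the given operator is unitarily equivalent to $\bigoplus_{m\ge0}U|_{X_m}$ with some subspaces $X_m$, possibly zero, reducing $U$. Renorm $X_m$ as above, using the subsequence $\{\pi_{2^m(2j-1)}\}_{j\ge1}$, which is non-summable by monotonicity. The orthogonal sum satisfies \textit{ii}) because each summand does. It satisfies \textit{iii}) because the subsequences are disjoint, and \textit{iv}) because all the weights lie in $[1,3]$. Finally, the vectors with bounded spectral density are dense for an a.~c. unitary operator and satisfy the condition in (\ref{weak}). That condition is preserved by similarity, which gives \textit{i}).
\end{proof}

At the end of \S 2 of \cite{R} it is asked whether (\ref{incl}) follows from the linear resolvent growth condition
\begin{equation}\label{lrg}
\|(T-z)^{-1}\|\le C\,\big|1-|z|\big|^{-1},\qquad z\notin\T.
\end{equation}
It does not. The choice of $s_k$ below is suggested by the boundedness of commutators of singular integrals with $\log|x|$ \cite{CRW}, and the concluding estimate is a classical inequality of Hilbert type \cite[Chapter IX]{HLP}.

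\begin{theorem}
The sequence $\{s_k\}$ in theorem \ref{dual} can be chosen so that $T$ satisfies (\ref{lrg}).
\end{theorem}

\begin{proof}
Let $\delta_m=\min\{\rho_m,1/(m+1)\}$. Then $\sum\delta_m=\infty$. Otherwise monotonicity would give $m\delta_m\to0$, and hence $\delta_m=\rho_m$ for large $m$, a contradiction. The even sequence $s_k=\sum_{1\le m\le|k|}\delta_m$ therefore satisfies (\ref{s}). Put
\[ G(x,y)=\int_0^1\frac{d\theta}{\theta x+(1-\theta)y},\qquad M_{jk}=G(|j|+1,|k|+1), \]
so that $G(x,y)=(\log x-\log y)/(x-y)$ for $x\ne y$. Since $\delta_m\le\log(m+1)-\log m$, we have $|s_j-s_k|\le|j-k|\,M_{jk}$.

Write $d=\big|1-|z|\big|$. The diagonal blocks of $(T-z)^{-1}$ have norm $1/d$. The resolvent equals $\sum_{m\ge1}z^{m-1}T^{-m}$ for $|z|<1$ and $-\sum_{m\ge0}z^{-m-1}T^m$ for $|z|>1$. In both series the moduli of the coefficients decrease and sum to $1/d$, so the coefficient of $T^n$, $n\ne0$, has modulus at most $1/(|n|d)$. By (\ref{Rn}), the upper right block $B$ of the resolvent satisfies
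\[ |\langle Be_k,e_{j-1}\rangle|\le M_{jk}/d. \]
It remains to see that the symmetric matrix $M$ is bounded in $l^2(\Z)$. The function $G$ decreases in $y$ and is homogeneous of degree $-1$, so
\[ \sum_k\frac{M_{jk}}{\sqrt{|k|+1}}\le2\int_0^\infty G(|j|+1,y)\frac{dy}{\sqrt y}=\frac2{\sqrt{|j|+1}}\int_0^\infty\frac{\log t}{t-1}\,\frac{dt}{\sqrt t}. \]
The last integral is finite, and the Schur test applies.
\end{proof}

\end{document}
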